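\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\uu}{\langle\bar u u\rangle}
\newcommand{\sss}{\langle\bar s s\rangle}
\newcommand{\Es}{E_{\rm sym}}
\newcommand{\MF}{{\rm MeV/fm^3}}
\begin{document}

\begin{center}
{\large\bf FROM THE STRANGE-QUARK CONDENSATE\\
TO A CEILING ON THE CRITICAL DENSITY FOR STRANGENESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .4in
\centerline{\bf ABSTRACT}
\vskip .4cm
\noindent
We derive upper bounds on the density $\rho_c$ up to which neutron-star
matter can remain free of strangeness. They hold for any Hamiltonian whose
chiral symmetry is broken linearly by the quark masses, with all loops,
correlations and many-body forces included. They contain neither the $KN$
sigma term nor any kaon-nucleon or hyperon-nucleon amplitude. The one input
from the strange sector is an upper limit on $-m_s\sss$ in non-strange
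matter. If that limit is the tree-level vacuum value $f^2m_K^2$, the symmetry
energy used by Brown, Lee, Rho and Thorsson gives $\rho_c\le 4.3\rho_0$.
Stiffening matter against hyperons softens it against kaons by exactly the
same amount, unless $\sss$ changes. A weaker form of the bound is carried over
to QCD at the physical strange-quark mass by a finite-energy sum rule.

\subsection*{Introduction}

Kaplan and Nelson \cite{kn} proposed that kaons condense at a few times the
nuclear density $\rho_0=0.16\,{\rm fm}^{-3}$. Brown, Lee, Rho and Thorsson
(BLRT) \cite{blrt} then showed that the prediction survives when the chiral
Lagrangian is made to reproduce the $KN$ scattering lengths. In mean field
they obtained critical densities of $(3-4)\rho_0$, depending on the sigma term
\begin{equation}
\Sigma_{KN}\approx\tfrac12 m_s\langle N|\bar uu+\bar ss|N\rangle ,
\end{equation}
and found that the condensed matter approaches equal numbers of protons and
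neutrons. Loop corrections were added in ref.~\cite{lbmr}.

Later work has put this robustness in doubt. Kaon-nucleon and nucleon-nucleon
correlations raise the threshold, possibly beyond the densities of stable
stars \cite{ppt,kv}. Hyperons, which would otherwise appear first, can be
kept out by repulsive three-body forces \cite{gkw}. In current calculations
the onset of condensation still follows couplings that are varied as
parameters \cite{recent}. Taken together, these results leave open the
possibility that strangeness is postponed indefinitely. We know of no upper
limit in the neutron-star range that is safe against such corrections.

Here we derive one. Let $\rho_c$ be the lowest baryon density at which
neutral matter in beta equilibrium carries net strangeness in any form.
We show that a non-strange ground state with density $\rho$, proton fraction
$x$, hadronic pressure $P$, and neutron and electron chemical potentials
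$\mu_n$ and $\mu$ must satisfy
\begin{align}
\mu(1+x)\rho&\le -m_s\sss_{\rho,x}\,,\label{local}\\
(\mu_n+\mu)\rho'-\epsilon_N(\rho')-P&\le -m_s\sss_{\rho',1/2}
\qquad\mbox{for every }\rho'.\label{bulk}
\end{align}
Here $\epsilon_N$ is the energy density of symmetric nuclear matter, and the
subscripts give the density and proton fraction at which the condensate is
taken. The left-hand sides involve only ordinary nuclear matter and grow with
density. The right-hand sides stay bounded if the strange condensate does not
grow in magnitude. The light-quark condensate, which is responsible for most
of $\Sigma_{KN}$, does not appear.

Several of our tools are borrowed. Chiral rotations of the nuclear ground
state were used for pion condensation by Campbell, Dashen and Manassah
\cite{cdm}, and for kaon condensation in refs.~\cite{vspin}. In-medium sum
rules for axial and vector charges are due to Cohen, Broniowski and Hiller
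\cite{cb}. Their analysis centers on the pion channel, and it was noted that
analogous results apply to kaons. The treatment of charged phases in
equilibrium is Glendenning's \cite{glen}, and the energy needed to melt the
strange condensate is familiar from models of quark matter \cite{bo}. The new
steps are to combine the axial and vector rotations so that $\uu$ cancels,
and to use the exchange of $u$ and $s$ quarks in symmetric nuclear matter to
construct a trial state. We first derive the inequalities, then discuss the
condensate and the passage to QCD, and finally evaluate the critical density.

\subsection*{Chiral Rotations of Dense Matter}

We work at zero temperature in a periodic box of volume $V$, which is taken to
infinity at the end. Electromagnetism enters only through overall neutrality.
We put $m_u=0$ and write
\begin{equation}
H=H_0+m_s\int d^3r\,\bar ss .\label{ham}
\end{equation}
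The $d$-quark mass is included in $H_0$. Our structural assumption is the
following.

\begin{quote}
(A) $H_0$ commutes with the group $SU(2)_L\times SU(2)_R$, with generators
$L_a$ and $R_a$, that acts on the doublet $(u,s)$. The operators $\bar ss$ and
$\bar uu$ transform like the quark bilinears of the same name. The flavor
numbers $N_u,N_d,N_s$ are conserved by $H$ and $H_0$. The group commutes with
$N_d$ and $N_u+N_s$, and $N_u-N_s=2(L_3+R_3)$.
\end{quote}

The degrees of freedom need not be quarks. In the BLRT Lagrangian the mass
matrix occurs linearly and without derivatives, so it does not affect the
canonical momenta and the Hamiltonian has the form (\ref{ham}). The vector
interaction and the range terms $\tilde D,\tilde D'$ of that paper belong to
$H_0$. So does any other chirally invariant interaction, with any number of
baryons. As usual, the theory is understood to be regulated in a way that
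respects the symmetry and to have a ground state.

Let $\epsilon(n_u,n_d,n_s)$ be the minimum of $\langle H\rangle/V$ over all
states, pure or mixed, with mean densities $\langle N_i\rangle/V=n_i$. This
function is convex, because states can be mixed. Define $\epsilon_0$ in the
same way from $H_0$. By averaging over the phase rotations $e^{i\varphi N_s}$,
we may assume that strangeness-changing operators have zero expectation value
in the minimizing state. In that state we define
\begin{equation}
S=-m_s\sss ,\qquad W=\epsilon_0-\epsilon .
\end{equation}
Using the minimizing state of $H$ as a trial state for $H_0$ gives
$\epsilon_0\le\epsilon+S$, that is,
\begin{equation}
W\le S.\label{WS}
\end{equation}

Now apply to this state the vector or the axial rotation,
\begin{equation}
U_{V}=e^{-i\theta(L_2+R_2)},\qquad U_{A}=e^{-i\theta(L_2-R_2)},
\qquad t\equiv\sin^2(\theta/2).
\end{equation}
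In hadronic language $U_V$ turns nucleons partly into hyperons, while $U_A$
creates a $K^-$ condensate with chiral angle $\theta$. They act as
\begin{equation}
s_L\to s_L\cos\tfrac\theta2+u_L\sin\tfrac\theta2,\qquad
s_R\to s_R\cos\tfrac\theta2\pm u_R\sin\tfrac\theta2 ,
\end{equation}
with the upper sign for $U_V$. Apart from strangeness-changing terms, we
therefore have
\begin{equation}
\bar ss\to(1-t)\,\bar ss\pm t\,\bar uu,\qquad
N_u-N_s\to(1-2t)(N_u-N_s).
\end{equation}
The expectation value of $H_0$ is unchanged, however strongly the state is
correlated. Hence, exactly,
\begin{equation}
\Delta n_s=-\Delta n_u=t\,(n_u-n_s),\qquad
\Delta\langle H\rangle/V=t\,K_{V,A},\label{rot}
\end{equation}
where
\begin{equation}
K_V=m_s\big(\uu-\sss\big),\qquad K_A=-m_s\big(\uu+\sss\big).
\end{equation}
The two rotations produce the same amount of strangeness, and their costs obey
\begin{equation}
K_A+K_V=2S.\label{seesaw}
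\end{equation}
Thus the cheaper rotation costs at most $tS$, whatever the value of
$\uu$.\footnote{For $r=m_u/m_s\neq0$, $K_V$ is multiplied by $1-r$ and $K_A$
by $1+r$. Their average with weights $(1+r)/2$ and $(1-r)/2$ is $(1-r^2)S$, so
$\uu$ still cancels. Equations (\ref{local}) and (\ref{bulk}) then hold with a
factor $1-r^2$ on the right; for (\ref{bulk}) use (\ref{rot}) at $t=1$.}

For a complete exchange of $u$ and $s$ one can do better. The element $-1$ of
$SU(2)_L$ leaves $H_0$ and all the $N_i$ invariant, but reverses the sign of
$\bar ss$. Therefore either the minimizing state of $H_0$ or its image under
this element has $\sss\le0$. Using that state as a trial state for $H$ shows
that $\epsilon\le\epsilon_0$ at all densities. Moreover, $U_V$ with
$\theta=\pi$ shows that $\epsilon_0$ is symmetric in $n_u$ and $n_s$. It
follows that
\begin{equation}
\epsilon(n_s,n_d,n_u)\le\epsilon_0(n_s,n_d,n_u)=\epsilon_0(n_u,n_d,n_s)
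=\epsilon(n_u,n_d,n_s)+W(n_u,n_d,n_s).\label{swap}
\end{equation}

We now impose beta equilibrium. The ground state minimizes the sum of the
hadronic and leptonic energies at fixed baryon density and zero net charge.
This is a convex problem, with Lagrange multipliers $\mu_n$ and $\mu$. The
hadronic state therefore minimizes, without any constraint,
\begin{equation}
\Omega=\langle H\rangle/V-\mu_n\,\frac{n_u+n_d+n_s}{3}
+\mu\,\frac{2n_u-n_d-n_s}{3},\label{omega}
\end{equation}
and the minimum is $-P$. Suppose that it is attained at $n_s=0$, so that
$n_u=(1+x)\rho$ and $n_d=(2-x)\rho$.

First rotate the ground state itself. By (\ref{rot}),
\begin{equation}
\Delta\Omega=t\,\big[K_{V,A}-\mu(1+x)\rho\big].\label{dom}
\end{equation}
Neither of these two expressions can be negative. Adding them and using
(\ref{seesaw}) proves (\ref{local}). We call this the {\it local} bound. When
it fails, a uniform rotation through an arbitrarily small angle lowers the
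energy, with neutrality maintained by removing leptons. Non-strange matter is
then not even metastable under the weak interaction.

Next take symmetric nuclear matter at any density $\rho'$, with quark
densities $(\frac32\rho',\frac32\rho',0)$, and exchange $u$ and $s$. The
resulting densities $(0,\frac32\rho',\frac32\rho')$ have baryon density
$\rho'$ and charge density $-\rho'$. Equations (\ref{swap}) and (\ref{omega})
give $-P\le\epsilon_N(\rho')+W_N(\rho')-(\mu_n+\mu)\rho'$, or
\begin{equation}
(\mu_n+\mu)\rho'-\epsilon_N(\rho')-P\le W_N(\rho'),\label{bulkW}
\end{equation}
where the subscript $N$ refers to symmetric matter. Together with (\ref{WS})
this proves (\ref{bulk}), which we call the {\it bulk} bound. It detects
first-order transitions as well as continuous ones. Like any Gibbs
construction \cite{glen}, it leaves out the Coulomb and surface energies of a
mixed phase. If these amount to $w$ per unit volume of the charged phase, $w$
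has to be added to the right-hand side. The local bound needs no such
correction.

\subsection*{Constraints on the Strange Condensate}

It is useful to see these relations at work in the BLRT Lagrangian. In
mean-field nucleonic matter, its three symmetry-breaking couplings $a_i$ give
\begin{equation}
m_s\uu=-f^2m_K^2-2(a_1x+a_3)m_s\rho,\qquad
m_s\sss=-f^2m_K^2-2(a_2+a_3)m_s\rho ,
\end{equation}
and hence
\begin{equation}
K_A=2f^2m_K^2+2(a_1x+a_2+2a_3)m_s\rho,\qquad K_V=2(a_2-a_1x)m_s\rho .
\end{equation}
The combination $K_A-\mu(1+x)\rho$ equals $-2f^2D^{-1}(\mu)$ with the $\mu^2$
term omitted, where $D^{-1}$ is the inverse kaon propagator of BLRT. In neutron
matter $K_V/\rho=2a_2m_s=250$ MeV is the $\Sigma$--$N$ mass difference, as it
should be. In the sum (\ref{seesaw}) only the strange sigma term of the nucleon
is left:
\begin{equation}
S=f^2m_K^2-\sigma\rho,\qquad
\sigma=m_s\langle N|\bar ss|N\rangle=-2(a_2+a_3)m_s .\label{Stree}
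\end{equation}

Beyond mean field we do not need (\ref{Stree}), only a one-sided version of
it.

\begin{quote}
(B) In non-strange matter at the densities considered,
$S\le\Gamma-\sigma\rho$, with constants $\Gamma$ and $\sigma\ge0$.
\end{quote}

For the bulk bound it is enough that the smaller quantity $W_N$ obey this
inequality. If $\Gamma$ is the vacuum value of $S$ and $\sigma=0$, (B) says
only that non-strange matter does not strengthen the strange condensate. That
is true at low density, since the lattice averages of
$m_s\langle N|\bar ss|N\rangle$ are positive, roughly $40$--$50$ MeV
\cite{flag}. At high density it is an assumption, which we have not proved.

The constants of BLRT, $f=93$ MeV and $m_K=494$ MeV, give
\begin{equation}
\Gamma=f^2m_K^2=275\ \MF .\label{G275}
\end{equation}
This is the value at leading order in $m_s$, and higher orders raise it. As
shown in the Appendix, the vacuum value of $S$ in any theory obeying (A) is at
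least $f_K^2m_K^2$, which is $384\ \MF$ for $f_K=110$ MeV. We shall therefore
also use a larger constant, whose size is fixed in the next section.

\subsection*{QCD at the Physical Strange-Quark Mass}

In QCD the unrenormalized $S$ and $W$ contain a term proportional to $m_s^2$
times the square of the ultraviolet cutoff. Beyond first order in $m_s$, the
inequalities above are therefore empty in the continuum limit. The local bound
can be repaired, because the positivity behind it holds at each excitation
energy separately.

Let $d\nu(\omega)$ be the spectral measure of the commutator of the charges
that turn $u$ into $s$, averaged over the vector and axial channels. The
Appendix shows that in the ground state
\begin{equation}
(\omega-\mu)\,d\nu(\omega)\ge0 .\label{pos}
\end{equation}
Integrating over all $\omega$ returns (\ref{local}). We integrate instead over
$|\omega|<\Lambda$ with the weight $(1-\omega^2/\Lambda^2)^2$. The result,
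derived in the Appendix, is
\begin{equation}
\mu(1+x)\rho\le\Gamma_\Lambda-m_s\big(\sss_{\rho,x}-\sss_{\rm vac}\big)+R ,
\label{qcd}
\end{equation}
with
\begin{equation}
\Gamma_\Lambda=\frac12\int_0^{\Lambda^2}\frac{ds}{s}
\Big(1-\frac{s}{\Lambda^2}\Big)^2\big[r_A(s)+r_V(s)\big].\label{GL}
\end{equation}
Every term is now finite. The functions $r_{A,V}$ are the {\it vacuum}
spectral functions of the divergences of the strangeness-changing currents,
normalized so that the kaon contributes $2f_K^2m_K^4\delta(s-m_K^2)$ to $r_A$.
The remainder $R$ is a contour integral on $|\omega|=\Lambda$, given exactly
by (\ref{Rdef}), and it carries a factor $m_s^2$.

For $\Lambda=m_\tau$ the integrals in (\ref{GL}) are known from the analysis
of $\tau$ decay. Using hadronic spectral functions, G\'amiz {\it et al.}\
(Table 2 of ref.~\cite{gamiz}) find
\begin{equation}
\frac{24\pi^2}{m_\tau^4}\int_0^{m_\tau^2}\frac{ds}{s}
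\Big(1-\frac{s}{m_\tau^2}\Big)^2r_{A,V}(s)
=0.135\pm0.003,\quad 0.028\pm0.004 ,
\end{equation}
for $A$ and $V$ respectively. Thus
\begin{equation}
\Gamma_{m_\tau}=(446\pm14)\ \MF .\label{G450}
\end{equation}
The leading terms of the operator product expansion give
\begin{equation}
R\approx\frac{2m_s^2}{m_\tau^2}\,(\mu n_u+2T_u),\label{Rest}
\end{equation}
where $T_u$ is the energy density carried by $u$ quarks. Take $m_s=0.1$ GeV
and $\mu n_u=400\ \MF$. Then $R$ is below $20\ \MF$ even for
$T_u=1300\ \MF$, which is about the entire energy density of the matter.
Equation (\ref{qcd}) is exact, but (\ref{Rest}) is an estimate. Like other
finite-energy sum rules it relies on quark-hadron duality, here at $1.8$ GeV
in the medium.

The local bound therefore keeps its form in QCD, with
$\Gamma\approx450\ \MF$. We have not found a corresponding cutoff-independent
version of the bulk bound.

\subsection*{Critical Density and Equation of State}

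Under assumption (B) the local bound becomes
\begin{equation}
\mu(1+x)\rho+\sigma\rho\le\Gamma .\label{Lcrit}
\end{equation}
The bulk bound appears to require $\epsilon_N$ at densities above $\rho$, but
causality supplies what is needed, as it does in the argument for the maximum
mass of a star \cite{rr}. Let $\mu_N=d\epsilon_N/d\rho$. The condition that
sound be no faster than light is $d\ln\mu_N/d\ln\rho\le1$. Integrating it twice
gives, for $\rho'=(1+y)\rho$ and $y\ge0$,
\begin{equation}
\epsilon_N(\rho')\le\epsilon_N(\rho)+\rho\,\mu_N(\rho)\,(y+\tfrac12y^2).
\end{equation}
Write $\epsilon(\rho,x)$ for the energy density of non-strange matter, so that
$P=(\mu_n-\mu x)\rho-\epsilon(\rho,x)$. Equation (\ref{bulkW}) and (B) then
imply
\begin{equation}
\rho(e_1+\sigma)+y\rho(e_2+\sigma)-\tfrac12y^2\rho\,\mu_N\le\Gamma ,
\end{equation}
where
\begin{equation}
e_1=\mu(1+x)+\frac{\epsilon(\rho,x)-\epsilon_N(\rho)}{\rho},\qquad
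e_2=\mu_n+\mu-\mu_N .
\end{equation}
Let $\bar\mu$ be any upper limit on $\mu_N(\rho)$. In all the cases below $e_2$
is positive, and we may choose $y=(e_2+\sigma)/\bar\mu$. Non-strange matter can
thus be the ground state only if
\begin{equation}
G\equiv\rho\left[e_1+\sigma+\frac{(e_2+\sigma)^2}{2\bar\mu}\right]\le\Gamma .
\label{Gcrit}
\end{equation}
Any density at which (\ref{Lcrit}) or (\ref{Gcrit}) fails is an upper bound on
$\rho_c$.

To obtain numbers we use, as BLRT do, the quadratic form
$\epsilon(\rho,x)=\epsilon_N+\rho\,\Es\delta^2$ with $\delta=1-2x$. Beta
equilibrium and neutrality, with electrons and muons, read
\begin{equation}
\mu=4\Es\delta,\qquad 3\pi^2x\rho=\mu^3+(\mu^2-m_\mu^2)^{3/2}.\label{beta}
\end{equation}
Since $\mu_n=\mu_N+\Es\,\delta(2-\delta)+\delta^2\rho\,d\Es/d\rho$, we have
\begin{equation}
e_1=\Es\,\delta(6-\delta),\qquad e_2=e_1+\delta^2\rho\,\frac{d\Es}{d\rho}.
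\end{equation}
With $u=\rho/\rho_0$, we take two symmetry energies:
\begin{equation}
{\rm I:}\ \ \Es=(13u^{2/3}+17u)\ {\rm MeV},\qquad
{\rm II:}\ \ \Es=32u^{0.6}\ {\rm MeV}.
\end{equation}
The first is the choice $F(u)=u$ of BLRT, and it reproduces their values
$\mu=257$ MeV and $x=0.195$ at $u=4.2$. The second is softer. It is the fit by
Heiselberg and Hjorth-Jensen \cite{hhj} to the variational calculation of
ref.~\cite{apr}, and is an extrapolation above $u\approx4$. The same fit gives
$\mu_N=1.18$ GeV at $u=4$ and $1.46$ GeV at $u=6.2$, so we set $\bar\mu=1.5$
GeV. Table 1 lists the solutions of (\ref{beta}), which can be checked by
substitution, and Table 2 gives the resulting ceilings.

\begin{center}
{\bf TABLE 1}
\begin{quotation}\noindent
Non-strange matter in beta equilibrium. The quantities $\mu$, $e_1$ and $e_2$
are in MeV. The last two columns are in $\MF$, with $G$ evaluated at
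$\sigma=0$ and omitted where $\mu_N$ would exceed $\bar\mu$.
\end{quotation}
\begin{tabular}{cccccccc}\hline\hline
$\Es$&$u$&$\mu$&$x$&$e_1$&$e_2$&$\mu(1+x)\rho$&$G$\\ \hline
I &2&172&0.105&225&254& 61& 79\\
  &3&216&0.154&287&320&120&154\\
  &4&251&0.189&337&372&191&245\\
  &5&280&0.216&380&415&272&350\\
  &6&305&0.237&417&453&362&466\\
  &7&327&0.254&451&487&460&--\\ \hline
II&4&221&0.124&290&315&159&207\\
  &5&244&0.138&321&348&222&289\\
  &6&264&0.148&349&377&291&381\\
  &7&282&0.158&374&403&365&--\\
  &8&298&0.165&397&427&445&--\\ \hline\hline
\end{tabular}
\end{center}

\begin{center}
{\bf TABLE 2}
\begin{quotation}\noindent
Upper bounds on $\rho_c/\rho_0$, rounded upward, from the bulk condition
(\ref{Gcrit}) and the local condition (\ref{Lcrit}).
\end{quotation}
\begin{tabular}{cccccc}\hline\hline
$\Gamma\ (\MF)$&$\sigma$ (MeV)&I, bulk&I, local&II, bulk&II, local\\ \hline
275& 0&4.3&5.1&4.9&5.8\\
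275&40&4.0&4.7&4.5&5.3\\
450&40&5.5&6.5&6.2&7.5\\ \hline\hline
\end{tabular}
\end{center}

The rotations also constrain the equation of state above $\rho_c$. Rotate
symmetric nuclear matter with $t=\frac13$. By (\ref{rot}) the quark densities
become $(\rho,\frac32\rho,\frac12\rho)$, which is electrically neutral without
any leptons. By (\ref{seesaw}) the cheaper rotation costs at most $S_N/3$. The
total energy density of neutral matter, at any density and in any phase,
therefore obeys
\begin{equation}
\epsilon_{\rm tot}(\rho)\le\epsilon_N(\rho)+\tfrac13S_N(\rho).\label{cap}
\end{equation}
Under (B) and (\ref{G275}) the last term is at most $92\ \MF$.

We draw the following points from these results.
\begin{itemize}
\item With the constants and the symmetry energy of BLRT, and with no help
from the strangeness content of the nucleon, $\rho_c\le4.3\rho_0$. For a given
non-strange equation of state, correlations, range terms, the $\Lambda(1405)$
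and hyperonic three-body forces can move this ceiling only by changing $\sss$.

\item The three parameter sets of BLRT, $a_3m_s=-134$, $-222$ and $-310$ MeV,
correspond to $\sigma=18$, $194$ and $370$ MeV. With these values,
(\ref{G275}) and choice I, eq.~(\ref{Gcrit}) gives $\rho_c/\rho_0\le4.15$,
$3.02$ and $2.29$. Their mean-field thresholds without in-medium scaling are
$4.20$, $3.27$ and $2.60$. Our ceilings can lie lower because they allow for
hyperons and for a first-order transition.

\item The mechanisms of refs.~\cite{ppt,kv} and of ref.~\cite{gkw} cannot be
adjusted independently. At fixed $\sss$, eq.~(\ref{seesaw}) shows that any
increase in the stiffness $K_V$ against hyperons lowers the stiffness $K_A$
against kaons by the same amount. Above the local ceiling, non-strange matter
that is stable under the hyperon rotation is unstable to a $K^-$ condensate.

\item Equation (\ref{cap}) is an exact counterpart of the ``nuclear star'' of
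BLRT. However stiff the symmetry energy is, neutrality can add no more than
$\Gamma/3$ to the energy density of symmetric matter. The angle of the trial
state, $\theta=70.5^\circ$, is close to the angles that BLRT find at high
density without scaling.
\end{itemize}

\subsection*{Conclusion: Consequences for Compact Stars}

We have replaced a mean-field estimate of the critical density by inequalities
that hold in the full many-body theory. Equations (\ref{local}), (\ref{bulk}),
(\ref{seesaw}) and (\ref{cap}) follow from assumption (A) alone. The numerical
ceilings require in addition assumption (B) and an equation of state for
non-strange matter. They would rise if a non-strange phase, such as two-flavor
quark matter, lowered $\mu$ beforehand. In QCD at the physical strange-quark
mass we have only the local bound, with its remainder estimated by the operator
product expansion. The argument gives no lower limit on $\rho_c$, and it does
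not decide whether kaons, hyperons or strange quarks come first.

Within these limits, any star whose central density exceeds the ceiling
contains strangeness. The heaviest nucleonic stars of ref.~\cite{apr} reach
about $7\rho_0$, which is above every entry of Table 2 except the last.
Showing that the $\Lambda$ and $K^-$ thresholds lie at high density is thus not
enough to establish a purely nucleonic core. The equation of state must also
satisfy (\ref{Lcrit}) and (\ref{Gcrit}), and this can be tested from nucleonic
quantities alone.

\subsection*{Appendix}
\renewcommand\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

We derive here the spectral relations used in the text. Let
$Q_{V,A}=L_-\pm R_-$, where $L_-$ and $R_-$ turn a left- or right-handed $u$
quark into an $s$ quark. Assumption (A) gives
\begin{equation}
[Q^\dagger,Q]=N_u-N_s,\qquad
[H,Q]=m_s\int d^3r\,(\bar s_Ru_L\pm\bar s_Lu_R),\label{comm}
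\end{equation}
and one more commutation gives
$[Q^\dagger,[H,Q]]=m_s\int d^3r\,(\pm\bar uu-\bar ss)$.

Let $|0\rangle$ be a state of definite flavor numbers that minimizes
(\ref{omega}), and let $|k\rangle$ be the common eigenstates of $H$ and the
$N_i$, with energies $E_k$. For $X=V,A$ define
\begin{equation}
\frac{d\nu_X}{d\omega}=\frac1V\sum_k\Big[
|\langle k|Q_X|0\rangle|^2\delta(\omega-E_k+E_0)
-|\langle k|Q_X^\dagger|0\rangle|^2\delta(\omega+E_k-E_0)\Big].
\end{equation}
Completeness turns the commutators into sum rules of the kind studied in
ref.~\cite{cb},
\begin{equation}
\int d\nu_X=n_u-n_s,\qquad\int\omega\,d\nu_X=K_X .\label{mom}
\end{equation}
The operator $Q_X$ lowers the electric charge by one unit at fixed baryon
number. Since $|0\rangle$ minimizes $\Omega$, the states reached by $Q_X$ have
$E_k-E_0\ge\mu$, and those reached by $Q_X^\dagger$ have $E_k-E_0\ge-\mu$. The
positive terms of $d\nu_X$ thus lie at $\omega\ge\mu$ and the negative terms at
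$\omega\le\mu$. This proves (\ref{pos}) for
$d\nu=\frac12(d\nu_A+d\nu_V)$.

In the vacuum, charge conjugation makes the measures odd:
\begin{equation}
d\nu_X^{\rm vac}={\rm sgn}(\omega)\,r_X(\omega^2)\,\frac{d\omega}{\omega^2},
\qquad r_X\ge0 .\label{vac}
\end{equation}
The kaon pole alone contributes $2f_K^2m_K^2$ to $K_A$, and $K_V\ge0$. By
(\ref{seesaw}), the vacuum value of $S$ is at least $f_K^2m_K^2$.

For non-strange matter put $d\tilde\nu=d\nu-d\nu^{\rm vac}$. The ultraviolet
divergence of $S$ does not depend on the state and cancels in this difference.
By (\ref{mom}), the zeroth and first moments of $d\tilde\nu$ are $n_u$ and
$\tilde S=-m_s(\sss_{\rho,x}-\sss_{\rm vac})$. Hence
\begin{equation}
F(z)\equiv\int\frac{d\tilde\nu(\omega)}{z-\omega}
=\frac{n_u}{z}+\frac{\tilde S}{z^2}+\frac{\Psi(z)}{z^2},\qquad
\Psi(z)=\int\frac{\omega^2\,d\tilde\nu(\omega)}{z-\omega}.
\end{equation}
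By (\ref{comm}), $\Psi$ is $m_s^2$ times the medium-dependent part of the
averaged scalar and pseudoscalar correlators. Let
$h(z)=(z-\mu)(1-z^2/\Lambda^2)^2$, so that $h(0)=-\mu$ and $h'(0)=1$. Cauchy's
theorem gives
\begin{equation}
\int_{-\Lambda}^{\Lambda}h\,d\tilde\nu
=\oint_{|z|=\Lambda}\frac{dz}{2\pi i}\,h(z)F(z)=-\mu n_u+\tilde S+R ,
\end{equation}
where
\begin{equation}
R=\oint_{|z|=\Lambda}\frac{dz}{2\pi i}\,\frac{h(z)\Psi(z)}{z^2}.\label{Rdef}
\end{equation}
Equation (\ref{vac}) gives
$\int_{-\Lambda}^{\Lambda}h\,d\nu^{\rm vac}=\Gamma_\Lambda$. The sum of these
two integrals is non-negative by (\ref{pos}), which proves (\ref{qcd}).

It remains to estimate $R$. The lowest-order Wilson coefficients of the
$u$-quark operators can be read off from free quarks. Acting on the vacuum,
$Q^\dagger$ creates a $u\bar s$ pair with momenta $\pm\vec p$ and weight
$m_s^2/4p^2$. An occupied $u$ state blocks this transition, and so adds
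$m_s^2\,\delta(\omega+2p)/V$ to $\omega^2d\tilde\nu/d\omega$. The direct
transition $u\to s$ has $\omega\approx m_s^2/2p$ and contributes only at order
$m_s^4$. Therefore
\begin{equation}
\Psi(z)\approx\frac{m_s^2}{V}\sum_{u\ {\rm quarks}}\frac1{z+2p}
=m_s^2\Big(\frac{n_u}{z}-\frac{2T_u}{z^2}+\cdots\Big).
\end{equation}
The terms left out carry further powers of $\alpha_s$, $m_s$ or $1/z$. The
coefficients of $z^2$ and $z^3$ in $h$ are $2\mu/\Lambda^2$ and
$-2/\Lambda^2$, so the residue in (\ref{Rdef}) gives (\ref{Rest}).

\end{document}
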